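\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Rem{\medskip\noindent{\bf Remark}. }
\def\Exa{\medskip\noindent{\bf Example}. }
\def\Proof{\noindent{\bf Proof}. }
\def\qed{\ $\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{df}{Definition}

\begin{document}
\title{Almost Rational Torsion Points on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a positive integer $n$ is the order of an almost rational torsion point on some elliptic curve over $\Q$ if and only if $n\le16$ and $n\ne11$, or $n=21$, or $n=28$. We also prove that, for elliptic curves over number fields, the order of an almost rational torsion point is bounded in terms of the degree of the field alone.
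\end{abstract}

\section{Definitions and Results}

Ribet introduced almost rational points in order to give a Galois-theoretic proof of the Manin--Mumford conjecture (see \cite{BR}). All but finitely many points of a curve of genus at least two are almost rational on its Jacobian, whereas an abelian variety over a number field has only finitely many almost rational torsion points. Since rational points are almost rational, one may ask for analogues of the torsion theorems of Mazur and Merel. Calegari \cite{Cal} answered the first question for semistable elliptic curves. Boxall and Grant \cite{BG} proved bounds depending only on the degree and the dimension for tori and for CM abelian varieties, and treated non-CM elliptic curves under an additional hypothesis. Here we answer both questions for all elliptic curves.

\begin{df}
Let $E$ be an elliptic curve over a number field $K$. A point $P\in E(\overline K)$ is \emph{almost rational} if $\sigma P+\tau P=2P$, with $\sigma,\tau\in\Gal(\overline K/K)$, forces $\sigma P=\tau P=P$.
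\end{df}

\begin{lemma}\label{easy}
\begin{enumerate}
\item Conjugates of almost rational points are almost rational. So are sums of almost rational torsion points of coprime orders.
\item Let $P$ have degree $2$ or $3$ over $K$. Suppose that $2P$ is not rational and, in degree $3$, that $3P$ is not rational. Then $P$ is almost rational.
\end{enumerate}
\end{lemma}

\Proof Part 1 is immediate. For 2, take a non-trivial relation $\sigma P+\tau P=2P$. If $\sigma P=\tau P$, the stabiliser of $2P$ is strictly larger than that of $P$, so $2P$ is rational. Otherwise $P$ has degree $3$ and its trace is $3P$.\qed

\begin{theorem}[Calegari]\label{cal}
On a semistable elliptic curve over $\Q$, the non-rational almost rational torsion points are the sums $Q+R+S$, where $Q$ generates a copy of $\mu_3$, $R\in E(\Q)[9]$ and $S\in E(\Q(\sqrt{-3}))[16]$.
\end{theorem}

Our results are the following.

\begin{theorem}\label{main}
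The orders of the almost rational torsion points on elliptic curves over $\Q$ are exactly
$$1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 12,\ 13,\ 14,\ 15,\ 16,\ 21,\ 28.$$
\end{theorem}

\begin{theorem}\label{unif}
For every $d$ there is a constant $B(d)$ such that every almost rational torsion point on an elliptic curve over a number field of degree $d$ has order at most $B(d)$.
\end{theorem}

\Rem Both theorems are unconditional. Over $\Q$, where Mazur's isogeny theorem is available, we make no claim to the mere existence of a bound (cf.\ \cite{BG}); what is new is the exact list. Theorem \ref{main} classifies orders, and does not enumerate the pairs $(E,P)$. It also sharpens Theorem \ref{cal}: as no multiple of $24$ occurs, one always has $4S=0$. The proof of Theorem \ref{unif} uses Merel's theorem and does not give an effective constant.

\medskip
We first check that each order in the list occurs. The orders $1,\dots,10,12$ are those of rational points.

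\Exa By \cite{Naj} there are curves over $\Q$ with torsion group $\Z/13$ over a cubic field, and with torsion group $\Z/15$ or $\Z/16$ over a quadratic field $F$. Lemma \ref{easy} gives the orders $13$ and $15$. On $\Z/16$, conjugation acts by $7$ or $9$, by Mazur's theorem for the curve and its twist by $F$. Twisting exchanges these two values, and the value $7$ gives an almost rational point of order $16$. Next take a curve with a cyclic isogeny of degree $14$ or $21$, and twist it so that the character on the subgroup of order $7$ has order dividing $3$. By Lemma \ref{easy}, a generator of the kernel is almost rational.

\Exa Let $E$ be the curve $13y^2=x^3+13x+78$, with $j=351/4$. Let $\theta$ be a root of the cubic, and put
$$r=(\theta^2+3\theta+26)/4,\qquad w=(-\theta^2+13\theta+26)/4.$$
Then $r^2=3\theta^2+13$ and $w^2=13(3\theta+2r)$. So $(\theta+r,\,rw/13)$ is a point of degree $3$ whose double is $(\theta,0)$, and it is almost rational of order $4$. The curve has a $7$-isogeny, as $j=(h^2+13h+49)(h^2+5h+1)^3/h$ for $h=-4$. Its minimal discriminant is $-2^2\cdot13^8$. It has multiplicative reduction at $2$, and inertia at $13$ acts through a group of order $3$. The reduction at $7$ is good, hence ordinary. Replacing $E$ by the isogenous curve if necessary, which does not change $E[4]$, we may assume that the isogeny character is unramified at $7$. Its cube is then unramified everywhere, hence trivial. Lemma \ref{easy} gives an almost rational point of order $28$. In contrast with Theorem \ref{cal}, it is not defined over an abelian extension of $\Q$.

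\medskip
The difficulty in the converse direction is that the primary components of an almost rational point need not be almost rational, since division fields at different primes may overlap. We use inertia groups and commutators to produce Galois elements that move just one component. Over $\Q$, the overlaps that survive this lead to modular curves whose rational points are known.

From now on $P$ is an almost rational point of order $n$ on $E/K$. Let $\Gamma\subset\GL_2(\widehat\Z)$ be the image of Galois acting on the Tate modules $T_p$, let $\Gamma(m)$ be its reduction modulo $m$, and let $\Lambda_m=\ker(\Gamma\to\Gamma(m))$. The \emph{$p$-part} of $g\in\Gamma$ is its pro-$p$ component in the procyclic group it generates. We write $g^w=wgw^{-1}$.

\begin{df}
As in \cite{Cal}, $M=\bigoplus M_p$ is the Galois module generated by $P$. Let $G$ and $G_p$ be the images of $\Gamma$ in $\mathrm{Aut}(M)$ and $\mathrm{Aut}(M_p)$. An element \emph{acts only on $M_p$} if it is trivial on $M_q$ for all $q\ne p$. Such elements of $G$ form a group $N_p$, which we also regard as a normal subgroup of $G_p$.
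\end{df}

If $M_p\simeq\Z/p^a\oplus\Z/p^b$ with $a\le b$, then $E[p^a]\subset M$, and $p^aM_p$ is the kernel of a cyclic isogeny of degree $p^{b-a}$. In particular $a=b$ when $E[p]$ is irreducible.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\sigma,\tau\in G$ and $\sigma+\tau=2$ on $M$, then $\sigma=\tau=1$. In particular $\sigma=1$ if $(\sigma-1)^2M=0$ or $2(\sigma-1)M=0$. If $p\ge5$ and $0\ne M_p\subset E[p]$, then $N_p$ does not contain all the scalars $\F_p^*$.
\item Let $g\in\Gamma$ act on $T_p$ as $1+pY$, with $Y$ nilpotent modulo $2$ if $p=2$. If $g^p$ is trivial on $M_p$, then $(g-1)^2M_p=0$. If $g$ acts only on $M_p$, then it is trivial on $M$.
\item Every chief factor of $G_p/N_p$ is $\Gamma$-isomorphic to a chief factor of $G_q$ for some $q\ne p$.
\end{enumerate}
\end{lemma}

\Proof For 1, apply the definition to each conjugate of $P$. The special cases use $\tau=\sigma^{-1}$, $\tau=\sigma$, and the scalars $3$ and $-1$. For 2, note that $g^p-1$ is $p(g-1)$ times a unit of $\Z_p[Y]$, while $(g-1)^2=p(g-1)Y$. This gives the first assertion. The second follows by applying it, and 1, to the last power $g^{p^i}$ that is non-trivial on $M$. Part 3 is the Jordan--H\"older theorem, since $G_p/N_p$ is a quotient of the image of $G$ in $\prod_{q\ne p}G_q$.\qed

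The use of unipotent elements, of scalars and Fermat curves, and of congruence arguments such as part 2 goes back to \cite{BR,Cal,BG}.

\section{Inertia}

Let $v$ be a place of $K$ above $p$, and let $I\subset\Gamma$ be an inertia group at $v$. Let $L$ be the smallest extension of $K_v^{\rm ur}$ over which $E$ is semistable, and $e_L$ its absolute ramification index. Let $J\subset I$ be the inertia group of $L$, and $W$ the wild part of $J$. Put $\Phi=I/J$ and $e=|\Phi|$. We call $E$ ordinary, supersingular or multiplicative at $v$ according to its reduction \emph{over $L$}. We recall the standard facts (\cite[\S1, \S5.6]{Serre}, \cite[Ch.~3]{Katz}).

If $p\ge5$, then $\Phi$ is cyclic of order $1,2,3,4$ or $6$. If $p=3$ then $e\mid12$, and if $p=2$ then $\Phi\subset\SL_2(\F_3)$. Let $q\ne p$. In the multiplicative case, an element of $I$ acts on $T_q$ as $\pm u$, with $u$ unipotent and the sign independent of $q$. Otherwise $I$ acts through an embedding $\Phi\subset\SL_2(\Z_q)$. In all cases $W$ acts only on $M_p$.

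In the ordinary and multiplicative cases, $I$ acts on $T_p$ by $\mat{\chi\eps}{*}{0}{\eps^{-1}}$, where $\chi$ is the cyclotomic character and $\eps$ is a faithful character of $\Phi$.

In the supersingular case, $e\mid p+1$ if $p\nmid e$. Give $p$ the valuation $1$, and let $\eta\in\frac1{e_L}\Z$ be the valuation of the Hasse invariant, truncated at $1$. The Newton polygon of the formal group gives two cases.
\begin{itemize}
\item[(S1)] If $\eta\ge p/(p+1)$, the points of order $p^i$ have valuation $1/(p^{2i-2}(p^2-1))$.
\item[(S2)] If $\eta<p/(p+1)$, there is a canonical subgroup of order $p$, whose non-zero points have valuation $(1-\eta)/(p-1)$. The points of order $p^i$ not lying over it have valuation $\eta/(p^{2i-1}(p-1))$. If $\eta\ge1/(p+1)$, the points of order $p^2$ lying over it have valuation $(1-\eta)/(p^2(p-1))$.
\end{itemize}
The $W$-orbit of a point of valuation $r$ has size at least the $p$-part of the denominator of $e_Lr$. A stable subgroup of $E[p]$ whose non-zero points all have valuation $r$ embeds in an $\overline\F_p$-line, on which $J$ acts by a tame character. The order of this character is the prime-to-$p$ part of the same denominator.

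\begin{lemma}\label{wild}
Let $p$ be odd. The image of $W$ in $G$ has order at most $p$, and is trivial except possibly in case {\rm(S2)}.
\end{lemma}

\Proof By Lemma \ref{basic}(2), it is a quotient of the image of $W$ in $\Gamma(p)$. This gives the bound and settles (S1). In the ordinary and multiplicative cases, an element $g\in W$ satisfies
$$g^p-1=(1+\chi(g)+\dots+\chi(g)^{p-1})(g-1),\qquad (g-1)^2=(\chi(g)-1)(g-1)$$
on $T_p$. Hence $p(g-1)M=0$, and so $(g-1)^2M=0$.\qed

\begin{lemma}\label{nine}
If $K=\Q$, then $E[9]\not\subset M$.
\end{lemma}

\Proof Take $p=3$. In the ordinary and multiplicative cases $\chi(W)=1+3\Z_3$, so $W$ is non-trivial on $E[9]$. The same holds in case (S1), where the valuation $1/72$ occurs. In case (S2) the valuation $\eta/54$ occurs and $0<e\eta<9$, so $W$ has an orbit of size at least $9$ on $E[9]$. Now apply Lemma \ref{wild}.\qed

\begin{lemma}\label{ss}
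Let $K=\Q$, and let $p\mid n$ be odd. Suppose that $E[p]$ is irreducible, and that $p$ divides neither $e$ nor $|\Gamma(p)|$. Then $M_p=E[p]$. If $E$ is supersingular at $p$, then $N_p\supset\F_p^*$.
\end{lemma}

\Proof The group $W$ is trivial on $E[p]$, hence on $M$. Since $\chi(W)=1+p\Z_p$, we get $M_p=E[p]$. Case (S2) cannot occur, because $0<e\eta<p$ would make $W$ non-trivial on $E[p]$. In case (S1), $J$ acts only on $M_p$, through a character whose order $(p^2-1)/e$ is a multiple of $p-1$.\qed

\section{Uniform boundedness}

In this section we prove Theorem \ref{unif}. Let $[K:\Q]=d$, so that $e_L\le24d$. The words ``large'' and ``bounded'' refer to constants depending only on $d$. Besides Merel's theorem \cite{Merel}, we use two results.
\begin{itemize}
\item (Banwait--Derickx \cite[Theorem 1.2(b)]{BD}.) If $E$ has a $p$-isogeny whose character has everywhere unramified twelfth power, then $p$ is bounded. This applies if $J$ is trivial on the kernel for all $v\mid p$.
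\item (Clark--Pollack \cite[Theorem 2.3]{CP}.) If $E$ has no CM, the index of the $q$-adic image of Galois is bounded in terms of $q$ and $d$. Hence so is the degree of a cyclic $q$-power isogeny.
\end{itemize}

\begin{lemma}\label{u1}
If $p$ is large, then $M_p\subset E[p]$.
\end{lemma}

\Proof Suppose $pM_p\ne0$, and let $v\mid p$. If $E$ were supersingular at $v$, then $\eta\ge1/(24d)$, and every point of order $p^2$ would have a $W$-orbit of size at least $p^2$. This contradicts Lemma \ref{wild}. So $E$ is ordinary or multiplicative, and $W$ is trivial on $M$. As $\chi(W)=1+p\Z_p$, the module $M$ meets the local subgroup $\mu_{p^\infty}\subset E[p^\infty]$ inside $\mu_p$. For $\sigma\in J$, the group $(\sigma-1)M_p$ lies in this intersection, so $J$ is trivial on $pM_p$. This holds for all $v\mid p$. Thus $(pM_p)[p]$ is a line, and \cite{BD} bounds $p$.\qed

\begin{lemma}\label{u2}
Let $p\mid n$ be large in terms of $d$ and $m$, and let $v\mid p$. If a subgroup $J'\subset J$ of index at most $m$ acts only on $M_p$, then $M_p$ is a line on which $J$ is trivial.
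\end{lemma}

\Proof By the Weil bound for $x^i+y^i=2$, a subgroup of index $i$ in $\F_p^*$ contains elements $a,b\ne1$ with $a+b=2$, once $p$ is large in terms of $i$.

The group $W$ is unipotent on $M_p\subset E[p]$, hence trivial on it. So in case (S2), $M_p$ is the canonical subgroup. In both supersingular cases, $J'$ therefore supplies a group of scalars of index at most $24dm$ in $\F_p^*$, contradicting Lemma \ref{basic}(1). In the other cases, $J$ is diagonalisable on $M_p$, with characters among $\chi$ and $1$. If $\chi$ occurs, we get the same contradiction from $\sigma,\tau\in J'$ with $\chi(\sigma)+\chi(\tau)\equiv2$ and $\chi(\sigma)\not\equiv1\bmod p$.\qed

\begin{lemma}\label{u3}
If $q$ is large, then $q\nmid|G_q|$. If $E$ has no CM and $q$ is any prime, then $|M_q|$ is bounded in terms of $q$ and $d$.
\end{lemma}

\Proof Work at a place above $q$. Suppose that $q$ is large and divides $|G_q|$. Then $M_q=E[q]$, and $E$ is multiplicative by Lemma \ref{u2} with $m=1$. Choose a prime $\ell\mid q-1$ and a pro-$\ell$ element $t\in J$ with $\chi(t)\not\equiv1\bmod q$. It is trivial on $T_r$ for $r\ne\ell,q$. The group $\Gamma(q)$ lies in a Borel subgroup or contains $\SL_2(\F_q)$. In either case there is a pro-$q$ element $g\in\Gamma$ such that $[t,g]$ is a non-trivial unipotent modulo $q$. Since $q\nmid|\GL_2(\F_\ell)|$, the element $g$ is trivial on $T_\ell$. So $[t,g]$ acts only on $M_q$, contradicting Lemma \ref{basic}(1).

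For any $q$, the group $W\cap\Lambda_{q^2}$ is trivial on $M$, and the index of its determinant in $\Z_q^*$ is bounded in terms of $q$ and $d$. This bounds the largest $a$ with $E[q^a]\subset M$. The cyclic group $q^aM_q$ is bounded by \cite{CP}.\qed

\noindent{\bf Proof of Theorem \ref{unif}}. Let $p\mid n$ and $v\mid p$. If $E$ is not multiplicative at $v$, then $J$ acts only on $M_p$. If it is, then $E$ has no CM, and $J$ acts on $M_q$ through a $q$-group for each $q\ne p$. By Lemma \ref{u3}, a subgroup of bounded index in $J$ then acts only on $M_p$. So for large $p$, Lemma \ref{u2} applies at every $v\mid p$, and \cite{BD} bounds $p$.

Thus $m=4\prod_{p\mid n}p$ is bounded. Lemma \ref{basic}(2), applied to the $p$-parts of its elements, shows that $\Lambda_m$ is trivial on $M$. So $P$ is defined over $K(E[m])$, a field of bounded degree, and Merel's theorem bounds $n$.\qed

\section{The primes dividing $n$}

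From now on $K=\Q$, and we assume for a contradiction that \emph{$n$ is not in the list of Theorem \ref{main}}. Let $2^k\,\|\,n$. Write $j$ and $\Delta$ for the invariant and discriminant of $E$, and $\iota\in\Gamma$ for a complex conjugation. We write $a\sim b$ if $a/b$ is a rational square, and $\chi_a$ for the character of $\Q(\sqrt a)$.

\subsection{Complex multiplication}

Suppose $E$ has CM by an order $\mathcal O$ of $F$, and let $\Gamma_F\subset\widehat{\mathcal O}^*$ be the image of $\Gal(\overline\Q/F)$. For $g\in\Gamma_F$ we have $gg^\iota=\det g$. So $\Gamma$ contains every scalar in $\widehat\Z^*$ killed by the character of $F$.

Apply Lemma \ref{basic} to scalars supported at a single prime $p$. The scalar $1+p$ shows that $p^2\nmid n$ for odd $p$. The scalars $3,-1$ exclude the unramified primes $p\ge5$, and give $k\le1$ if $2$ is unramified. For ramified $p\ge11$ there are non-zero squares $a,b\not\equiv1$ with $a+b\equiv2\bmod p$, so $p\nmid n$. For $F=\Q(i)$ the scalar $5$ gives $k\le2$. This leaves $n=3\cdot2^k$ or $2^k$ with $F=\Q(\sqrt{-2})$, and $n=42$ with $F=\Q(\sqrt{-7})$.

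In these two cases, class field theory shows that $\Gamma_F$ is the kernel of a conjugation-invariant character $\delta$ of $\widehat{\mathcal O}^*$ with $\delta^2=1$. In the first case $\Gamma$ contains $(1+\sqrt{-2})/(1-\sqrt{-2})$, supported at $2$. By Lemma \ref{basic}(2) it is trivial on $M$, so $k\le2$. In the second case $\mathcal O\otimes\Z_3=\Z_3[i]$. Consider the pair $1+i,\,1-i$ at $3$ and the pair $3,\,-1$ at $7$. Each has sum $2$, and $\delta$ is constant on each. So one of the pairs, or their product, gives $\sigma,\tau\in\Gamma$ contradicting Lemma \ref{basic}(1).

Hence \emph{$E$ has no CM}.

\subsection{Rational points on modular curves}

We use the following known results on non-CM curves over $\Q$.
\begin{itemize}
\item[(D1)] \cite{Mazur,Kenku} A cyclic isogeny has degree at most $13$, or $15$, $16$, $17$, $18$, $21$, $25$ or $37$. In degrees $15$ and $21$ we have $-v_2(j)\in\{1,3,5,7,15,21\}$. In degrees $11$, $17$ and $37$ we have $-v_2(j)\in\{0,1,17\}$.
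\item[(D2)] \cite{Serre,BPR,BDMTV,Zyw} Let $p\ge5$, and let $\Gamma(p)\ne\GL_2(\F_p)$ be irreducible. Then $\Gamma(p)$ normalises a non-split Cartan subgroup; or $p\in\{5,7\}$ and it normalises a split one; or $p\in\{5,13\}$ and its projective image is $S_4$. For $p=13$ the last case occurs for just three values of $j$. For $p=7$, the image is a full normaliser unless $j=j_0=3^3\cdot5\cdot7^5/2^7$.
\item[(D3)] \cite[\S4]{DGJ} Suppose $E$ has an isogeny of degree $p\in\{11,17,37\}$, or projective image $S_4$ at $p=13$, or $j=j_0$ and $p=7$. Then $\Gamma(q)=\GL_2(\F_q)$ for all primes $q\ne p$.
\item[(D4)] If $E$ has a $2$-isogeny, then the projective image of $\Gamma(5)$ does not lie in $S_4$ \cite{DGJ}, so $\Gamma(5)$ does not normalise a split Cartan subgroup. Nor does $\Gamma(7)$, because the quadratic points of $X_0(98)$ are cusps or CM points \cite{AKM}. If $E$ has a $13$-isogeny, then $j$ is not a cube \cite{DGJ}. In that case neither $\Gamma(5)$ nor $\Gamma(7)$ normalises a split Cartan subgroup, because cyclic isogenies of $E$ over quadratic fields have degree at most $37$ \cite{Vuk}.
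\item[(D5)] $E$ has no point of order $20$, $24$ or $32$ over $\Q^{\rm ab}$ \cite{Chou}. It has none of order $27$ or $36$ over the compositum $\Q(3^\infty)$ of all cubic fields, which contains all quadratic fields \cite{DLNS}. Points of order $11$, $17$, $37$ have degree divisible by $5$, $8$, $12$ respectively \cite{GN}.
\item[(D6)] \cite{DD} If $\Gamma(4)$ normalises a non-split Cartan subgroup, then $j=-4r^3(r+8)$ with $r\in\Q$. Hence $v_2(j)\equiv2\bmod4$ or $v_2(j)\ge15$.
\end{itemize}
A $2$-isogeny has a parameter $s\in\Q$, and a $3$-isogeny a parameter $h\in\Q$, with
$$j=(s+16)^3/s,\qquad j=(h+27)(h+3)^3/h,\qquad \Delta\sim h.$$
The dual isogenies have parameters $2^{12}/s$ and $3^6/h$. These formulas and those below are in \cite{Maier}.

\begin{lemma}\label{dio}
\begin{enumerate}
\item If $E$ has a $13$-isogeny, then $\Delta\not\sim\pm1$. If it has a $5$-isogeny, then $\Delta\not\sim-1$.
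\item If $E$ or a $3$-isogenous curve has a cyclic $9$-isogeny, then $\Delta\not\sim1,-3$. If $j$ is a cube, then $\Delta\not\sim\pm1$, and $\Delta\sim-3$ only for $j=-2^9\cdot3^3$.
\item If $E$ has a $6$- or $10$-isogeny, then $s\not\sim-1$.
\item If $E$ has a $6$-isogeny, then $h$ is not a cube. If it has a $10$-isogeny, then $j$ is not a cube.
\end{enumerate}
\end{lemma}

\Proof All the elliptic curves below have rank $0$ \cite{Cre}, and we list their points.

1. On $X_0(13)$ we have $\Delta\sim r(r^2+6r+13)$, and on $X_0(5)$ we have $\Delta\sim r(r^2+22r+125)$, with cusps at $r=0,\infty$. The curves $y^2=x(x^2\pm6x+13)$ and $y^2=x(x^2-22x+125)$ have two points each.

2. We have $\Delta\sim r^3-27$, where $h=r^3-27$ on $X_0(9)$, and $j=(4r)^3$ in the second case. The curves $\pm y^2=r^3-27$ give only $r=3$, and $-3y^2=r^3-27$ gives $r=3,0,-6$. These are cusps or CM points, except for $j=(-24)^3$.

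3. On $X_0(6)$ we have $s=r(r+8)^3/(r+9)$, and on $X_0(10)$ we have $s=r(r+4)^5/(r+5)$. Apart from cusps, $-y^2=r(r+8)(r+9)$ gives only the CM values $r=-6,-12$, and $-y^2=r(r+4)(r+5)$ gives nothing.

4. On $X_0(6)$ we have $h=r(r+9)^2/(r+8)$. So we must solve $(r+8)(r+9)=ry^3$, respectively $(r+4)(r+5)=ry^3$, with $y\ne0$. The discriminant $(y^3+1)^2-my^3$ must be a square, where $m=36$, respectively $20$. Then $X=-my/(y+1)^2$ gives a point on $Y^2=X^3+(3X+m)^2$. The points of these curves have $X\in\{\infty,0\}$, respectively $X\in\{\infty,0,-4,20\}$. This forces $y=-1$, $m=36$ and $r\in\{-6,-12\}$.\qed

\subsection{Irreducible $2$-torsion}

Suppose that $E[2]$ is irreducible and $k\ge1$, so that $M_2=E[2^k]$. Let $U\subset G_2$ be the kernel of reduction modulo $2$, and let $\omega\in G_2$ have order $3$. The centraliser of $\omega$ in $\mathrm{Aut}(M_2)$ is the non-split Cartan subgroup $C=(\Z/2^k)[\omega]^*$.

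\begin{lemma}\label{two}
\begin{enumerate}
\item If $k=1$ then $N_2=1$, and if $k=2$ then $N_2\cap U=1$. In general $|N_2\cap U|\le2$, and an element of $U$ commuting with $\omega$ modulo $N_2$ lies in $C$.
\item Let $k\ge2$ and $q\in\{3,5\}$. Suppose that $\Gamma(q)$ has projective image $S_4$ and $\Q(E[2])\subset\Q(E[q])$. Then no element acting as a transposition on $E[2]$ centralises the image of $\Lambda_q$ in $G_2/N_2$.
\item Let $k\ge2$ and $U\subset C$. Then $G_2$ normalises $C$, $\Delta<0$, and elements of $\pm\Gamma$ that are unipotent on $T_2$ are trivial on $M_2$. If $k\ge3$, a pro-$2$ element of determinant $3\bmod8$ has square $5\bmod8$. If $k=2$, a commutator $[g,g']$ lies in $-\langle\omega\rangle$ whenever the images of $g,g'$ under $(\chi_\Delta,\chi_{-1})$ generate $\{\pm1\}^2$.
\end{enumerate}
\end{lemma}

\Proof 1. For $k\le2$ use Lemma \ref{basic}(1). Let $k\ge3$. By Lemma \ref{basic}(2), the map $1+2Y\mapsto Y$ embeds $N_2\cap U$ in the additive group of matrices over $\F_2$. So $N_2\cap U$ has exponent $2$, which gives $Y^2\equiv Y$. If $Y$ had rank one, $Y+Y^\omega$ would be non-scalar of trace $0$, hence not idempotent. So $Y\in\{0,1\}$. The last assertion follows because $\omega$ has odd order.

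2. The centraliser in question is normal. If it contains a transposition, it contains $\omega$ and, by the Frattini argument, an element inverting $\omega$. By 1, the image of $\Lambda_q$ then lies in $U\cap C$, and $g/\bar g\in N_2$ for each $g$ in it. The largest abelian subfield of $\Q(E[q])$ is $\Q(\zeta_q)$, so $\det g$ can be prescribed. If $k=2$, take $\det g=-1$; then $g/\bar g=-1$, contradicting 1. If $k\ge3$, take $\det g\equiv5\bmod8$. Then $g=\pm(1+4a)$ with $a$ of odd trace, and $g/\bar g\equiv5\bmod8$, contradicting Lemma \ref{basic}(2).

3. The group $\langle\omega\rangle$ is characteristic in $\langle\omega\rangle\times U$, so $G_2$ normalises $C$. No element $1+2^iY$, with $1\le i<k$ and $Y$ of rank one modulo $2$, lies in $C$. This shows that $\iota\notin U$, so $\Delta<0$, and it proves the assertion on unipotents. An element $g\notin C$ has $g^2=-\det g$. An element $g=1+2a\in C$ of determinant $3\bmod4$ has $a\notin\F_2$ modulo $2$, so $g^2\equiv5\bmod8$. Finally, for $k=2$ the normaliser of $C$ modulo $\langle\omega\rangle$ is dihedral of order $8$, with centre $\pm1$ and abelianisation given by $(\chi_\Delta,\chi_{-1})$.\qed

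\subsection{Primes $p\ge5$}

Let $p\ge5$ divide $n$. If $\Gamma(p)=\GL_2(\F_p)$, then by (D2) the factor $\mathrm{PSL}_2(\F_p)$ occurs in no other $G_q$. So the reduction of $N_p$ contains $\SL_2(\F_p)$, and $N_p\supset\SL(M_p)$ by \cite[IV, \S3.4]{SerreAb}. This contradicts Lemma \ref{basic}(1). Thus $\Gamma(p)$ is a proper subgroup.

Suppose it is irreducible. Its order is then prime to $p$. By Lemmas \ref{ss} and \ref{basic}(1), $M_p=E[p]$ and $E$ is not supersingular at $p$. Let $t\in I$ lift a generator of tame inertia. Then
$$t=\diag(x\eps,\eps^{-1})\quad\text{on }E[p],$$
where $x$ generates $\F_p^*$ and $\eps=\eps(t)$ has order $e$. If $w\in\Gamma$ exchanges the two eigenlines, then $tt^w$ is the scalar $x$ on $E[p]$.

If $\Gamma(p)$ normalises a non-split Cartan subgroup, then $t^2$ is scalar on $E[p]$. So $x^2=\eps^{-4}$ has order $3$, whence $p=7$ and $e\in\{3,6\}$.

If $p=13$ and the projective image is $S_4$, then $x\eps^2$ has order $4$ and $e\in\{3,6\}$. So $t^3$ is $\pm1$ away from $13$, and $t^3(t^3)^w\in N_{13}$ is a scalar of order $4$. The scalars of order $3$ lie in $\Gamma(13)$, as the determinant is onto and $S_4$ has no quotient of order $3$. By (D3) and Lemma \ref{nine}, no other $G_q$ has a central chief factor of order $3$. So $N_{13}\supset\F_{13}^*$, a contradiction.

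Hence $p\in\{5,7\}$ in the irreducible case, and the order of $G_p$ is then divisible only by $2$ and $3$.

\begin{lemma}\label{red}
If $p\ge5$ and $E[p]$ is reducible, then $M_p\subset E[p]$ and $G_p$ is abelian of order prime to $p$.
\end{lemma}

\Proof By (D1) there is only one such $p$. So $p\nmid|G_q|$ for $q\ne p$, and pro-$p$ elements act only on $M_p$. The $p$-adic image contains the scalar $1+p$, by Lombardo--Tronto \cite[\S3]{LT}. Lemma \ref{basic} now gives $pM_p=0$, and then $p\nmid|G_p|$.\qed

\begin{lemma}\label{mult}
Let $p\in\{5,7\}$ divide $n$, with $E[p]$ irreducible. If $E$ is multiplicative at $p$, then $N_p$ contains the $2$-part of $\F_p^*$.
\end{lemma}

\Proof Here $\Gamma(p)$ normalises a split Cartan subgroup or has projective image $S_4$. So $w$ exists, and $E[2]$ is irreducible by (D4). The $2$-part $t_2$ of $t$ is $\pm1$ on $M_q$ for odd $q\ne p$, and is $\pm u$ on $M_2$. If $k\le1$ or $u$ is trivial on $M_2$, then $(t_2t_2^w)^3\in N_p$ and we are done.

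Otherwise some power of $t_2$ acts on $M_2$ as $\pm(1+2^{k-1}Y)$, with $Y$ of rank one modulo $2$, and so lies in $U\setminus C$. Also $[t_2,\Lambda_p]$ acts only on $M_2$. By Lemma \ref{two}(1), the image of $\Lambda_p$ cannot contain $\omega$, so $\Q(E[2])\subset\Q(E[p])$. If $p=5$, the projective image must be $S_4$ and $\Delta\sim5$. Then $t_2$ is a transposition on $E[2]$, contradicting Lemma \ref{two}(2). If $p=7$, the $3$-part of $t$ and its conjugates generate the Sylow $3$-subgroup of $\Gamma(7)$ and are trivial on $E[2]$. This contradicts the irreducibility of $E[2]$.\qed

\begin{lemma}\label{five1}
If $5\mid n$ and $E[5]$ is irreducible, then $\Gamma(5)$ is the normaliser of a split Cartan subgroup, and $e=4$ at $5$.
\end{lemma}

\Proof By Lemma \ref{mult}, $E$ is ordinary at $5$. If $e\le2$, then $tt^w\in N_5$ generates the scalars. So $e=4$, and $t^2=-1$ away from $5$. If the projective image were $S_4$, the commutators $[t^2,\Gamma]$ would generate a quaternion group $Q_8\subset N_5$. Every vector of $E[5]$ is an eigenvector of an element of order $4$ in $Q_8$, and the relation $3+(-1)=2$ then contradicts almost rationality.\qed

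\begin{lemma}\label{share}
If $G_3=\GL_2(\F_3)$, then $k\ge2$, $E[2]$ is irreducible, $\Q(E[2])\subset\Q(E[3])$ and $\Delta\sim-3$. Otherwise $U\subset C$ whenever $E[2]$ is irreducible and $k\ge1$.
\end{lemma}

\Proof By what precedes, a chief factor of order $4$ can occur only in $G_3=\GL_2(\F_3)$, or in $U$ when $E[2]$ is irreducible. In the first case $Q_8$ is transitive on $E[3]\setminus\{0\}$, so $Q_8\not\subset N_3$. The factor $Q_8/\pm1$ must then occur in $U$, and comparing the two actions of $\Gamma$ gives the first assertion. If $U\not\subset C$, then $\omega$ acts non-trivially on some chief factor in $U$. This factor has order $4$ and survives in $G_2/N_2$, so it occurs in $G_3$.\qed

If $3\mid n$, $E[3]$ is irreducible and $G_3\ne\GL_2(\F_3)$, then $G_3=\Gamma(3)$ is dihedral of order $8$ or semidihedral of order $16$. We call this the \emph{dihedral case}. Here $j$ is a cube, $\Gamma(3)\cap\SL_2\subset Q_8$, and the characters of $\Gamma(3)$ form a four-group containing $\chi_{-3}$.

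\begin{lemma}\label{seven}
Suppose $7\mid n$ and $E[7]$ is irreducible. Then $13\mid n$, $5\nmid n$, and $\Gamma(7)$ is the normaliser of a non-split Cartan subgroup. The group $N_7$ contains its commutator subgroup, but not the scalars of order $3$.
\end{lemma}

\Proof If $j=j_0$, then $v_2(j)=-7$, so $\Delta\not\sim-3$. By (D3), Lemma \ref{share} and (D6) we get $n\mid14$. So $\Gamma(7)$ is a full normaliser. If $E$ is ordinary at $7$ with $e\le2$, then $tt^w\in N_7$ generates the scalars. Thus $E$ is multiplicative at $7$, or $e\in\{3,6\}$. In the latter case $t^3$ is $\pm1$ away from $7$, and on $E[7]$ it is a reflection, conjugate in $\Gamma(7)$ to its negative. Using Lemma \ref{mult} in the former case, we see that $N_7$ always contains the element $\nu$ acting as $-1$ on $M_7$.

We claim that no $z\in\Gamma$ is a scalar of order $3$ on $M_7$ and trivial on $M_q$ for all $q\ne3,7$. Given such a $z$, replace it by its $3$-part, and then by the $3$-part of $zz^\iota$. Now $z$ is trivial on $E[3]$, and $z^3$ acts only on $M_3$. Lemma \ref{basic}(2) gives $z+z^{-1}=2$ on $M_3$. We may suppose that $z=2$ on $M_7$. Then $z^{-1}+\nu z=2$ on $M$, a contradiction.

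In the multiplicative case, $t_3t_3^w$ would be such an element, where $t_3$ is the $3$-part of $t$. So $e\in\{3,6\}$, and $3$ divides $|\Gamma(q)|$ for all $q\ne7$. In particular $E[2]$ is irreducible, and $5\nmid n$ by Lemma \ref{five1}. By the claim and (D3), a central chief factor of order $3$ occurs in $G_2$ or in $G_{13}$.

Suppose $13\nmid n$. Then $k\ge1$ and $\Delta\sim1$, so $k=1$ by Lemmas \ref{share} and \ref{two}(3). By the claim, the cyclic cubic field $\Q(E[2])$ lies in $\Q(E[7])$, hence in $\Q(\zeta_7)$. Since $n\ne14$ we have $3\mid n$, and $E[3]$ is reducible by Lemma \ref{share}. At an odd prime other than $7$, inertia is trivial on $E[2]$, and so acts on $E[7]$ through $\pm1$. At $2$ it acts through a cyclic subgroup of $\SL_2(\F_7)$ of order dividing $6$, since $E[3]$ is reducible. The quadratic field attached to the Cartan subgroup is therefore $F=\Q(\sqrt{-7})$. Over $F$, the projective representation is a non-trivial character of order prime to $7$, inverted by $\iota$. It is unramified outside $7$, because the primes above $2$ have residue field $\F_2$. So it factors through the ray class group $\F_7^*/\pm1$. This group has order $3$ and is fixed by $\iota$, a contradiction.

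Thus $13\mid n$, and the Cartan subgroup is non-split by (D4). The commutators $[t^3,\Gamma]\subset N_7$ give all of its elements of norm one.\qed

\begin{lemma}\label{five2}
If $5\mid n$, then $E[5]$ is reducible.
\end{lemma}

\Proof Otherwise we are in the situation of Lemma \ref{five1}, and $t^2=-1$ on $T_q$ for $q\ne5$. So $E[3]$ and $E[7]$ are irreducible. By (D3), (D4) and Lemmas \ref{nine} and \ref{seven}, $E[2]$ is irreducible and $n=5\cdot2^k$ or $15\cdot2^k$, with $k\ge1$. The element $t$ is a transposition on $E[2]$, so $\chi_\Delta$ is ramified at $5$. By Lemma \ref{share}, $U\subset C$ and $G_3$ is a $2$-group. As $G_5$ is also a $2$-group, $\omega\in N_2$, and so $k\ge2$.

We have $-1\in N_5$, from $t^2(t^2)^w$. If $3\mid n$, then also $-1\in N_3$. Indeed, $3\nmid e$ at the prime $3$ because $\Gamma(5)$ is a $2$-group, so Lemma \ref{ss} covers the supersingular case. Otherwise inertia at $3$ contains a reflection of $E[3]$ that is $\pm1$ on $M_2\oplus M_5$, by Lemma \ref{two}(3). We multiply it by a conjugate acting as the opposite reflection.

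Suppose $k\ge3$. Take a pro-$2$ element $g$ with $\det g\equiv3\bmod8$ and $\det g\equiv1\bmod15$. Then $g^2$ is $\pm1$ on each of $M_3$ and $M_5$. So $N_2$ contains an element congruent to $5$ modulo $8$, contradicting Lemma \ref{basic}(2).

So $k=2$. Let $\psi$ be the quadratic character attached to the Cartan subgroup at $5$. If $\psi\ne\chi_{-3}$, choose $w$ with $\psi(w)=\chi_{-1}(w)=-1$ and $\chi_{-3}(w)=1$. Then $tt^w$ is a scalar of order $4$ on $M_5$, is $\pm1$ on $M_3$, and lies in $\langle\omega\rangle$ on $M_2$. Hence $N_5\supset\F_5^*$, which is impossible. If $\psi=\chi_{-3}$, commutators of elements of $\ker\psi$ are trivial on $M_5$ and are $\pm1$ on $M_3$. But $\chi_\Delta$ and $\chi_{-1}$ remain independent on $\ker\psi$. Lemma \ref{two}(3) gives $-1\in N_2$, contradicting Lemma \ref{two}(1).\qed

\section{The possible cases}

We now know that one of the following holds. Either $n$ has at most one prime factor $p\ge5$, in which case $E$ has an isogeny of degree $p$ for that factor; or we are in the situation of Lemma \ref{seven}, where these factors are $7$ and $13$ and $E$ has a $13$-isogeny. In both cases $p^2\nmid n$ and $N_p\supset[G_p,G_p]$ for all $p\ge5$. So when deciding whether a commutator gives an element of $N_2$, \emph{we may ignore the primes $p\ge5$}.

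\begin{lemma}\label{four}
We have $G_3\ne\GL_2(\F_3)$. If $E[2]$ is irreducible and $k\ge2$, then $k=2$, $\Delta\sim-1$, and $G_2\subset\{\pm1\}\times\langle\omega,\iota\rangle\simeq\{\pm1\}\times S_3$.
\end{lemma}

\Proof If $M_3=E[3]$, then $[\Gamma,\Lambda_3]$ maps into $N_2$. So the first assertion follows from Lemmas \ref{share} and \ref{two}(2). In the second, we then have $U\subset C$.

Suppose $k\ge3$. Let $g$ be a pro-$2$ element of inertia at $2$ with determinant $3\bmod8$. Then $g^2\equiv5\bmod8$, so its image in $G_2$ is not in $N_2$. Hence $g^2$ is non-trivial on the odd part of $M$. So $\Phi$ has an element of order $4$, and $E$ is supersingular at $2$. Suppose $e=4$. In case (S1), $W$ is trivial on $E[2]$ and has an orbit of size at least $4$ on $E[8]$. In case (S2) it has an orbit of size at least $16$. Both contradict $|N_2\cap U|\le2$. Therefore $\Phi\supset Q_8$, and $E$ has no isogeny of odd prime degree. So $n=3\cdot2^k$, and we are in the dihedral case.

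The quotient $G_2/N_2$ of $\Gamma(3)$ has exponent greater than $2$. So it is non-abelian, and has exactly three non-trivial quadratic characters, one of them $\chi_{-3}$. As it is non-abelian, $N_2\subset C$. The group $N_2\cap U$ is central in $G_2$, hence scalar, so $\det N_2\equiv1\bmod8$. Thus $\chi_{-1}$, $\chi_2$ and $\chi_{-2}$ are also characters of $G_2/N_2$, a contradiction.

So $k=2$. Suppose $\Delta\not\sim-1$. By Lemma \ref{two}, $-1$ lies in $[G_2,G_2]$ but not in $N_2$. So $[G_3,G_3]$ is not a $3$-group, and we are in the dihedral case. Since $[\Gamma,\Lambda_3]$ maps into $N_2$, both $\chi_\Delta$ and $\chi_{-1}$ are trivial on $\Lambda_3$. Their span therefore contains $\chi_{-3}$, and $\Delta\sim-3$ because $\Delta<0$. Lemma \ref{dio}(2) gives $v_2(j)=9$, contradicting (D6). Hence $\chi_\Delta=\chi_{-1}$, which forces $U\subset\{\pm1\}$.\qed

\subsection{Case I: $9\mid n$}

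By Lemma \ref{nine} and (D1), $E[3]$ is reducible, and $M_3$ is isomorphic to $\Z/9$, $\Z/3\oplus\Z/9$ or $\Z/3\oplus\Z/27$. The first and last of these give a cyclic $9$-isogeny.

Suppose that $n$ has a prime factor $p\ge5$. Then $E$ has a $15$- or $21$-isogeny, $M_3\simeq\Z/3\oplus\Z/9$, and $E$ is multiplicative at $2$. Pro-$3$ elements of inertia at $2$ act only on $M_3$, and unipotently, hence trivially. Since $9\nmid v_2(j)$, the Tate parametrisation shows that $3\mid v_2(j)$ and that $3M_3$ is the local subgroup $\mu_3$. Then $E/3M_3$ has $9\mid v_2(j)$, contradicting (D1). So only $2$ and $3$ divide $n$, and $G_2/N_2\simeq G_3/N_3$.

Write $G_3=O\rtimes T$, where $O$ is a $3$-group and $T\subset\{\pm1\}^2$. The chief factors in $O$ have character $1$ or $\chi_{-3}$. By Lemma \ref{basic}(2), $|O\cap N_3|\le3$, and so $|O|\le9$.

Suppose for the moment that $M_3=\langle e_1/9,\,e_2/3\rangle$, where $e_1,e_2$ is a basis of $T_3$, and put $E'=E/3M_3$. An element $g\in O$ has a matrix $\mat{a}{b}{3c}{d}$ with $a\equiv d\equiv1\bmod3$. It is determined by $a\bmod9$ and by $b,c\bmod3$, and the last two describe its action on $E[3]$ and on $E'[3]=M_3/3M_3$. Two elements commute exactly when their pairs $(b,c)$ are proportional. Moreover
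\begin{equation}\label{bc}
g+g^{-1}=2+3bc\quad\text{on }M_3.
\end{equation}
If $|O|=3$ and $bc\ne0$ on a generator, then $\Q(M_3)$ contains a unique $S_3$-extension, which equals both $\Q(\zeta_3,j(E)^{1/3})$ and $\Q(\zeta_3,j(E')^{1/3})$. Modulo cubes, the two invariants are $(h+27)/h$ and $h+27$. So $h$ or $h(h+27)$ is a cube. The curve $h(h+27)=x^3$ has only the points with $h=0,-27,\infty$. Thus in this situation
\begin{equation}\label{cube}
h\text{ is a cube, and the $S_3$-extension is }\Q(\zeta_3,(h+27)^{1/3}).
\end{equation}

\emph{Suppose $O\subset N_3$.} Then $|O|\le3$, so $\Q(M_3)\subset\Q(3^\infty)$, and $27\nmid n$ by (D5). Hence $k\ge1$. If $E[2]$ is irreducible, then $\omega\in N_2$, so $k\ne1$. By Lemma \ref{four}, $P$ is then a point of order $36$ over $\Q(3^\infty)$, contradicting (D5). So $E$ has a rational point of order $2$. If $O=1$, a quadratic twist of $E$ has a rational point of order $18$, contradicting Mazur's theorem. If $O=\langle g\rangle\ne1$, then $(g-1)^2M_3\ne0$. So $M_3$ is not cyclic and $bc\ne0$. Now (\ref{cube}) contradicts Lemma \ref{dio}(4).

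\emph{Suppose $O\not\subset N_3$.} Then $k\ge1$, $E[2]$ is irreducible, and $\Delta\sim1$ or $-3$. So $k=1$ by Lemma \ref{four}. By Lemma \ref{dio}(2), $M_3\simeq\Z/3\oplus\Z/9$, and neither $b$ nor $c$ vanishes identically on $O$. As $O$ is abelian, they are proportional.

If $|O|=9$, the kernel of $b$ consists of the scalars $1,4,7$, and meets $N_3$ trivially. So a generator $g$ of $O\cap N_3$ has $bc\ne0$. Choose $z\in G$ acting as $1+3bc$ on $M_3$. By (\ref{bc}), $zg+zg^{-1}=2$ on $M_3$. The same holds on $M_2=E[2]$, a contradiction.

If $|O|=3$, then $h\sim\Delta\sim-3$, and (\ref{cube}) gives $h=-27u^6$. The field $\Q(E[2])$ is the splitting field of the equation $(r+6)^3=(h+27)(r+8)$ of the cover $X_0(6)\to X_0(3)$. By Cardano's formula it is generated by $\zeta_3$ and a cube root of $(h+27)(1+u^3)$. Since $N_2=1$, it is also the field in (\ref{cube}). Hence $1+u^3$ or $1-u^3$ is a cube. So $u\in\{0,\pm1\}$, which gives a cusp or $j=0$.

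From now on $9\nmid n$.

\subsection{Case II: $n$ odd}

The remaining values are $39$, $91$, and $p$ or $3p$ with $p\in\{11,17,37\}$.
\begin{itemize}
\item $n=39$. By (D1) and Lemma \ref{four} we are in the dihedral case. So $j$ is a cube, contradicting (D4).
\item $p\in\{11,17,37\}$. By (D3) and Lemma \ref{four}, $n=p$. By Lemma \ref{red} and (D1), $M$ is the kernel of the isogeny. By (D5), $G$ contains the squares if $p=11,17$, and the cubes if $p=37$. But $4+9\equiv2\bmod11$, $4+7^2\equiv2\bmod17$, and $2^3+6^3\equiv2\bmod37$.
\item $n=91$. Let $\lambda$ be the character on $M_{13}$, and identify the Cartan subgroup at $7$ with $\F_7(i)^*$. For $y=5+2i,\ 3,\ 3i,\ 2i,\ 4+3i$, the norms of $y$ and $2-y$ are
$$(1,-1),\quad(2,1),\quad(2,-1),\quad(4,1),\quad(4,-1).$$
Since $N_7$ contains the elements of norm one, it suffices to find $\sigma,\tau\in\Gamma$ in the Cartan subgroup whose determinants modulo $7$ form one of these pairs, with $\lambda(\sigma)+\lambda(\tau)=2$. Take a pro-$2$ element $\tau$ of the Cartan subgroup with determinant $-1$. If $\lambda(\tau)=1$, use $\sigma=1$. Otherwise replace $\tau$ by a power with $\lambda(\tau)=-1$. By Lemma \ref{seven}, the order of $G_7/N_7\simeq G_{13}/N_{13}$ is divisible by $3$. So there is a pro-$3$ element $\sigma$ with $\lambda(\sigma)=3$, and its determinant is $2$ or $4$.
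\end{itemize}

\subsection{Case III: $n$ even, $E[2]$ irreducible}

By (D1), a curve with a $15$- or $21$-isogeny has $v_2(\Delta)$ odd.

Suppose $k=1$. Then $N_2=1$, so the chief factor $\langle\omega\rangle$, with character $\chi_\Delta$, occurs in $G_q$ for some odd $q$. If $q=3$, then $E[3]$ is reducible and $\Delta\sim-3$, so $n=6$. If $q\ge5$, the factor is central, so $\Delta\sim1$ and $q\in\{7,13,37\}$. Isogenies of degree $13$ and $37$ are excluded by Lemma \ref{dio}(1) and (D3), so $E$ has a $7$-isogeny. It has no $21$-isogeny, and $j$ is not a cube by Lemma \ref{dio}(2). Hence $3\nmid n$, and $n=14$.

Suppose $k\ge2$, so that $k=2$ and $\Delta\sim-1$. Isogenies of degree $5$ and $13$ are excluded by Lemma \ref{dio}(1), and those of degree $11$, $17$, $21$ and $37$ by (D1) and (D6). Again $j$ is not a cube. Hence $n\in\{4,12,28\}$. All the values found are in the list.

\subsection{Case IV: $n$ even, $E[2]$ reducible}

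By (D1), Lemma \ref{four} and Lemma \ref{dio}(4), $n=2^km$ with $m\in\{1,3,5\}$. So we must exclude $m=1$ with $k\ge5$, $m=3$ with $k\ge3$, and $m=5$ with $k\ge2$.

Write $E$ as $y^2=x(x^2+Ax+B)$, and put $D=A^2-4B$. Then $s=16D/B$, $B\sim s+64$ and $D\sim s(s+64)$. In a suitable basis $e_1,e_2$ of $T_2$, the elements $g\in\Gamma$ have matrices $\mat{a}{b}{2c}{d}$, with $\chi_D(g)=(-1)^b$ and $\chi_B(g)=(-1)^c$. Let $\Gamma^+$ be the normal subgroup where $b,c$ are even and $a\equiv d\equiv1\bmod4$. By Lemma \ref{basic}(2), an element of $\Gamma^+$ acting only on $M_2$ is trivial on $M$. Let $V\subset\F_2^3$ be the image of $\Gamma^+$ under the homomorphism
$$(\alpha,\beta,\gamma)=((a-1)/4,\ b/2,\ c/2).$$
Multiplying matrices gives the following.
\begin{itemize}
\item[(a)] Squares and commutators have $b,c$ even and $a\equiv d\bmod4$. If $\chi_D,\chi_B$ are dependent, commutators lie in $\Gamma^+$.
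\item[(b)] Conjugation by $g$ fixes $\beta$ and $\gamma$, and sends $\alpha$ to $\alpha+b\gamma+c\beta$.
\item[(c)] If $\chi_D(g')=\chi_B(g')=1$ and $\chi_{-1}(g')=-1$, then $[g,g']\in\Gamma^+$ has $(\beta,\gamma)=(b,c)$.
\item[(d)] If $b+c$ is odd, then $g^2\in\Gamma^+$, and it has $\beta=\gamma=0$ only if $\chi_{-1}(g)=-1$.
\end{itemize}
Suppose $\chi_D,\chi_B$ are independent and $\Gamma$ acts trivially on $V$. Then $\beta=\gamma=0$ on $V$ by (b), and $\chi_D\chi_B=\chi_{-1}$ by (d). Thus:
\begin{itemize}
\item[(e)] If $\chi_D,\chi_B$ are independent and $\Gamma$ acts trivially on $V$, then $s\sim-1$.
\end{itemize}
If $\chi_D$ and $\chi_B$ are non-trivial, the only stable lattices up to scaling are $T_2$ and $\langle e_1/2,e_2\rangle$. In that case $M_2\supset E[2^{k-1}]$. If moreover $k\ge3$, then $M_2\supset\langle e_1/8,e_2/4\rangle$, on which $\Gamma^+$ acts through a faithful action of $V$.

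\medskip\noindent\emph{The case $m=1$.} By (D5), $G$ is non-abelian. As $\Gamma^+$ is trivial on $M$, (a) shows that $\chi_D,\chi_B$ are independent, and that the squares and commutators of $G$ generate a group of order $2$. So $G^{\rm ab}$ has exponent $2$. But $E[16]\subset M$, so $\zeta_{16}\in\Q(M)$, a contradiction.

\medskip\noindent\emph{The case $m\in\{3,5\}$, with $E[m]$ reducible.} Here the $2$-part of any commutator acts only on $M_2$. If $G_2$ were abelian, $E$ would have a point of order $24$ or $20$ over $\Q^{\rm ab}$, contradicting (D5). So some commutator is non-trivial on $M_2$. It is congruent to $1$ modulo $2$, so $k\ge3$ by Lemma \ref{basic}(1). It is not in $\Gamma^+$, so $\chi_D,\chi_B$ are independent. Since $[\Gamma,\Gamma^+]$ is trivial on $M_2$, (e) gives $s\sim-1$. This contradicts Lemma \ref{dio}(3).

\medskip\noindent\emph{The dihedral case, with $m=3$.} Now $\Lambda_3\cap\Gamma^+$ is trivial on $M$. As $j$ is a cube, $s=64y^3$, so $B\sim1+y^3$ and $D\sim1+y^{-3}$. We use the classical fact that $\pm(1+x^3)$ is a rational square only for $x\in\{0,-1,2\}$. The values $y=-1,2,1/2$ give CM curves. So neither $\chi_D$ nor $\chi_B$ equals $1$ or $\chi_{-1}$.

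Suppose $\chi_D=\chi_B$. If $\chi_D$ or $\chi_{-1}$ were non-trivial on $\Lambda_3$, then (c) would give an element of $\Lambda_3\cap\Gamma^+$ with $\beta=1$. So both are characters of $\Gamma(3)$, and $D\sim\pm3$. But $y$ is a square, so $1+y^{-3}$ is a sum of two squares, a contradiction. Hence $\chi_D$ and $\chi_B$ are independent.

We claim that if $s\sim-1$, then neither $\beta$ nor $\gamma$ vanishes identically on $V$. Passing to the $2$-isogenous curve exchanges $\beta$ with $\gamma$ and $y$ with $1/y$, so it is enough to treat $\beta$. If $\beta=0$, then $\Gamma^+$ is trivial on $E[4]$. An element with $b,c$ odd has determinant $1$ and square $-1$ modulo $4$. It follows that $\ker\chi_D\cap\ker\chi_B$ acts on $E[4]$ by $\pm1$. So the $x$-coordinates of $E[4]$ lie in $\Q(\sqrt D,i)$. If $x_1,x_2$ are the roots of $x^2+Ax+B$, these coordinates include $x_1+\sqrt{x_1(x_1-x_2)}$ and $x_2+\sqrt{x_2(x_2-x_1)}$. Put $y=-u^{-2}$. The squares of the sum and of the difference of the two radicals are
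$$D\pm2\sqrt{-BD}=D(1\pm u^3),\qquad\text{while}\qquad D\sim(1+u^3)(1-u^3).$$
So one of $1\pm u^3$ is a rational square up to sign. Then $u=\pm1$ or $\pm2$, and $j=1728$ or $-3375$. Both are CM values, and the claim follows.

By the claim, (b) and (e), $\Gamma$ acts non-trivially on $V$. Now $V$ is a $\Gamma$-equivariant quotient of the image $H$ of $\Gamma^+$ in $\Gamma(3)$. Subgroups of $\Gamma(3)$ are generated by two elements, so $|V|=4$. By (b), $V$ is spanned by $(1,0,0)$ and a vector $(0,\beta_0,\gamma_0)$, and $\Gamma$ acts on it through $\psi=\chi_D^{\gamma_0}\chi_B^{\beta_0}$. The group $H$ is normal, non-cyclic and killed by $\psi$, so it has index $2$ in $\Gamma(3)$. Thus $\ker\psi=\Lambda_3\Gamma^+$.

If there were an element $g'$ as in (c), we could therefore choose it in $\Lambda_3$, and (c) would give an element of $\Lambda_3\cap\Gamma^+$ that is non-trivial on $M$. So $\chi_{-1}$ lies in the span of $\chi_D,\chi_B$, and must be $\chi_D\chi_B$. Hence $s\sim-1$. By the claim, $\beta_0=\gamma_0=1$, and $\psi=\chi_{-1}$.

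The semidihedral group has two non-cyclic subgroups of index $2$. One is $\ker\chi_{-3}$, and the other contains $\iota$. Neither is $\ker\chi_{-1}$, so $\Gamma(3)$ has order $8$ and normalises a split Cartan subgroup. By \cite{Zyw}, $x=j^{1/3}$ then has the form $3(r+1)(r-3)/r$ with $r\in\Q$, so $x^2+12x+144$ is a square. With $x=4(4y^3+1)/y$ we find
$$x^2+12x+144=16(y^2-y+1)(4y^2+2y+1)^2/y^2.$$
As $y=-u^{-2}$, the number $u^4+u^2+1$ is a square. It is classical that this forces $u=0$, which is impossible. This completes the proof of Theorem \ref{main}.\qed

\end{document}
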